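# Fundamental Limits of Hierarchical Coded Gradient Aggregation with Straggling Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** In hierarchical coded gradient aggregation, $K$ users send coded gradients to $n$ helpers, and a master recovers the sum of the gradients from the helpers' messages. Each user loses up to $s$ of its links without knowing which. The optimal trade-off between the user-to-helper rate and the helper-to-master rate has been open since Prakash *et al.* introduced the problem in 2020. We determine it for all $n$ and $s$ in the standard model, where the users share a linear code, provided that $K\ge\binom ns$.

For $s\ge2$, the optimal region is a polygon with corner points $(n/\nu,n/\mu)$, where $\nu+\mu=n-s+1$. Nonlinear or user-dependent codes do not enlarge it as $K\to\infty$. For $s=1$, the region is larger and, when $n\ge4$, is not a polygon. Its corner points are $(\alpha,\alpha/(\alpha-1))$, where $\alpha>1$ ranges over the scalars that are sums of $n$ orthogonal projections. Our schemes work for every $K$. When $s=o(n)$, they make both rates $2+o(1)$, whereas the layered MDS scheme at first-hop rate $2$ needs second-hop rate $\binom{2s}{s}$ for large $K$.

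## I. Introduction

### A. Gradient Aggregation Through Helpers

In federated learning, a master repeatedly needs the sum of gradients held by many edge devices whose links are unreliable. Prakash, Reisizadeh, Pedarsani and Avestimehr [1] proposed to place a layer of reliable helpers between these users and the master. Each user encodes its gradient and sends one coded piece to each of $n$ helpers. Up to $s$ pieces per user are lost. The helpers then learn which links failed, combine what they received, and report to the master.

If all users lost the same links, each helper could simply add its pieces. The difficulty is that different users lose different links, so these partial sums need not form a codeword.

### B. The Trade-off Between the Two Hops

Let $R_X$ be the number of symbols sent by a user and $R_Y$ the total number sent by the helpers, both per gradient symbol. These rates are called $C_{\rm EH}$ and $C_{\rm HM}$ in [1]–[3].

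It was shown in [1] that the minimum of $R_X$ is $n/(n-s)$, and that the minimum of the second-hop rate lies between $1$ and $s+1$. The upper bound comes from repetition, which achieves $(s+1,s+1)$. Sasidharan and Thomas [2] obtained intermediate points with pyramid codes. The layered MDS codes of Krishnan, Thomas and Sasidharan [3] achieve

$$R_X=\frac{\nu+s}{\nu},\qquad R_Y\le\min\Big\{K,\binom{\nu+s}{s}\Big\},\qquad 1\le \nu\le n-s,\tag{1}$$

with $R_Y=\binom{\nu+s}{s}$ when $K\ge\binom ns$. These schemes add up pieces from users whose losses match. To our knowledge, the minimum of $R_Y$ was not known, nor was any lower bound coupling the two hops.

### C. Summary of Contributions

- We give a scheme whose rates do not depend on the number of erasure patterns. It achieves $(n/\nu,n/\mu)$ whenever $\nu+\mu=n-s+1$.
- For $s\ge2$, we prove a matching converse. It is exact for a common linear code when $K\ge\binom ns$. For arbitrary codes it holds up to an error that vanishes as $K\to\infty$, uniformly in the gradient length.
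- For $s=1$, we give better schemes and a matching converse for a common linear code and $K\ge n$.
- For $s\ge2$, we extend the many-user characterization to secure aggregation with colluding helpers.

### D. Related Work

Polynomials that vanish at the nodes lacking a given input are a standard tool in gradient coding [5]–[7]. Our corner point $\nu=1$ is the heterogeneous gradient code of Jahani-Nezhad and Maddah-Ali [7], with the surviving links acting as the data assignment. Zhang *et al.* [8] use such polynomials for hierarchical secure aggregation with a fixed cyclic association, together with keys that fill the kernel of the decoder. Section VII uses their key design. The product of two Reed–Solomon codes in Section V-A follows a pattern familiar from private retrieval from coded storage [9], [10].

Secure variants with straggling links appear in [11], where the helpers communicate with each other, and in [12], where the users themselves decode.

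The converse uses Han's inequality [13] and the submodularity of the entropy of sums [14], [15]. For $s=1$ we use semistability of quiver representations [16], [17], noncommutative rank [18], and a discrete Brascamp–Lieb inequality [19], [20]. The set of scalars in Theorem 2 was determined, for operators on Hilbert space, by Kruglyak, Rabanovich and Samoilenko [4]. We prove the version over finite fields that we need.

*Paper Organization.* Section II states the problem and Section III the results. Section IV gives an example. Sections V and VI contain the schemes and the converses. Section VII adds security, and Section VIII concludes.

*Notation.* We write $[n]=\{1,\dots,n\}$ and $Y_{\mathcal A}=(Y_j)_{j\in\mathcal A}$. The complement of $\mathcal A$ in $[n]$ is $\mathcal A^c$. Braces around singletons are omitted. Entropies are in $q$-ary units.

## II. Problem Description

There are $K$ users and $n$ helpers. Fix $1\le s\le n-1$ and put $m=n-s$. User $k$ holds $W_k\in\mathbb F_q^L$, and the master wants $W_\Sigma=\sum_kW_k$.

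In the first hop, User $k$ sends Helper $j$ a message $X_{k,j}$ of $L_{k,j}$ symbols, computed from $W_k$. A *pattern* is a tuple $E=(\mathcal E_1,\dots,\mathcal E_K)$ of $s$-subsets of $[n]$. The message $X_{k,j}$ is lost if $j\in\mathcal E_k$. If fewer links fail, the helpers can discard messages. The pattern is unknown to the users and known to the helpers and the master.

In the second hop, Helper $j$ sends a message $Y_j$ of $L_j^E$ symbols. It is an arbitrary function of $E$ and of the messages that the helper received. The master must recover $W_\Sigma$ from $E$ and $Y_{[n]}$, for all inputs and all patterns.

*Performance metrics.* The rates are

$$R_X=\frac1{KL}\sum_{k,j}L_{k,j},\qquad R_Y=\max_E\frac1L\sum_jL_j^E .$$

Replacing the maximum by the mean over uniformly random patterns gives $\bar R_Y\le R_Y$.

A scheme has a *common linear code* if $X_{k,j}=G_jW_k$ for linear maps $G_j$ that do not depend on $k$. This is the model of [1]–[3]. Let $\mathcal R_K^{\rm lin}$ be the closure of the set of pairs that are coordinatewise at least the rates $(R_X,R_Y)$ of some such scheme, for some $L$.

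Splitting the inputs between schemes shows that $\mathcal R_K^{\rm lin}$ is convex. Splitting between cyclic relabelings of the helpers makes the first-hop messages equally long, as assumed in [3]. A scheme over a finite extension of $\mathbb F_q$ is also a scheme over $\mathbb F_q$ with the same rates, so we may enlarge the field freely.

## III. Main Result

For $1\le m\le n$, define

$$\mathcal P_m=\operatorname{conv}\Big\{\Big(\frac n\nu,\frac n{m+1-\nu}\Big):\nu\in[m]\Big\}+\mathbb R_{\ge0}^2 .$$

Equivalently, $\mathcal P_m$ is given by $R_X\ge n/m$, $R_Y\ge n/m$, and

$$\nu(\nu+1)R_X+(m-\nu)(m-\nu+1)R_Y\ge n(m+1),\qquad\nu\in[m-1].\tag{2}$$

**Theorem 1.** *Let $s\ge2$.*

*(a) For every $K$, we have $\mathcal P_m\subseteq\mathcal R_K^{\rm lin}$.*

*(b) If $K\ge\binom ns$, then $\mathcal R_K^{\rm lin}=\mathcal P_m$.*

*(c) Every scheme, including those with nonlinear and user-dependent codes, satisfies*

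$$\Big(R_X,\ \bar R_Y+n^3\sqrt{\tbinom ns/K}\Big)\in\mathcal P_m .$$

For $s=1$ we need a set of scalars. Let $\mathcal S_2=\{0,1,2\}$ and $\mathcal S_3=\{0,1,\frac32,2,3\}$. For $n\ge4$, put

$$a_0=0,\quad a_1=1,\quad a_{i+2}=1+\frac1{n-1-a_i},\qquad\alpha_\pm=\frac{n\pm\sqrt{n^2-4n}}2,$$

$$\mathcal S_n=\{a_i:i\ge0\}\cup[\alpha_-,\alpha_+]\cup\{n-a_i:i\ge0\}.$$

By [4], $\alpha\in\mathcal S_n$ exactly when $\alpha$ times the identity is a sum of $n$ orthogonal projections on some nonzero Hilbert space. Our proofs use only the explicit definition.

**Theorem 2.** *Let $s=1$. For every $K$, the region $\mathcal R_K^{\rm lin}$ contains the closure of*

$$\operatorname{conv}\Big\{\Big(\alpha,\frac\alpha{\alpha-1}\Big):\alpha\in\mathcal S_n,\ \alpha>1\Big\}+\mathbb R_{\ge0}^2 .$$

*If $K\ge n$, the two sets are equal.*

The theorems have the following consequences.

1. *Comparison with layered codes.* For the parameters $(K,n,s)=(50,10,2)$ used as an example in [3], Theorem 1(b) applies and gives the following values.

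| $R_X$ | 1.25 | 1.5 | 2 | 3 |
|---|---|---|---|---|
| $R_Y$ of layered MDS codes (1) | 45 | 15 | 6 | 3 |
| Optimal $R_Y$ | 10 | 4.5 | 2.5 | 1.8 |

2. *Both hops can be cheap.* The midpoint of the boundary has both rates equal to $2n/(n-s+1)$ when $n-s$ is odd. Both rates can be $2+o(1)$ whenever $s=o(n)$.

3. *Minimum second-hop rate.* For any $s\ge1$ and $K\ge n$, the minimum of $R_Y$ over all schemes is $n/(n-s)$. Section V-A achieves this value with $\nu=1$. Conversely, fixing all other inputs shows that $\sum_{j\notin\mathcal E_k}L_j^E\ge L$ for each $k$. Sum this bound over $n$ users whose sets $\mathcal E_k$ are the $n$ cyclic intervals of length $s$.

4. *One straggler is special.* For $n=4$ and $s=1$, the set $\mathcal S_4$ consists of $2$ and the numbers $2\pm2/i$, $i\ge1$. There are infinitely many corner points, such as $(8/3,8/5)$. For $n\ge5$, the boundary contains an arc of the hyperbola $1/R_X+1/R_Y=1$.

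## IV. Example

**Example 1.** Let $n=5$, $s=2$ and $q=7$, with any number of users. Write each input as two polynomials $f_{k,1},f_{k,2}$ of degree at most one, so that $L=4$. User $k$ sends $f_{k,1}(j)$ and $f_{k,2}(j)$ to Helper $j\in\{1,\dots,5\}$.

Let $\Pi_k(x)=\prod_{j\in\mathcal E_k}(x-j)$, and define

$$\Psi_1(x)=\sum_k\Pi_k(x)\Big(\frac{(x+1)f_{k,1}(x)}{\Pi_k(0)}-\frac{xf_{k,2}(x)}{\Pi_k(-1)}\Big).$$

Define $\Psi_2$ in the same way, with $f_{k,1}$ and $f_{k,2}$ exchanged. Helper $j$ sends $\Psi_1(j)$ and $\Psi_2(j)$. It can compute them because $\Pi_k(j)=0$ whenever the message from User $k$ is missing.

**Recovery.** Both polynomials have degree at most four, so the master can interpolate them. It obtains

$$\Psi_1(0)=\sum_kf_{k,1}(0),\qquad\Psi_2(-1)=\sum_kf_{k,1}(-1),$$

which determine $\sum_kf_{k,1}$. The values $\Psi_2(0)$ and $\Psi_1(-1)$ determine $\sum_kf_{k,2}$. The rates are $(5/2,5/2)$, compared with $(3,3)$ for repetition.

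**Converse.** For $K\ge10$, the bounds (2) read $2R_X+6R_Y\ge20$ and $6R_X+2R_Y\ge20$. Both are tight here. $\lozenge$

## V. General Scheme

### A. Scheme for Any $s$

Let $\nu,\mu\ge1$ with $\nu+\mu=m+1$, and put $\kappa=\max\{\nu,\mu\}$. Choose distinct field elements $\theta_1,\dots,\theta_n,\beta_0,\dots,\beta_{\kappa-1}$. For $a\in[\nu]$ and $c\in[\mu]$, set $\beta_{a,c}=\beta_{(a+c)\bmod\kappa}$. The entries in each row and in each column of this array are distinct.

*First hop.* View $W_k$ as a $\nu\times\mu$ matrix. Let $f_{k,c}$ be the polynomial of degree less than $\nu$ with $f_{k,c}(\beta_{a,c})=W_k(a,c)$ for all $a\in[\nu]$. User $k$ sends

$$X_{k,j}=\big(f_{k,c}(\theta_j)\big)_{c\in[\mu]} .$$

*Second hop.* Define

$$\Pi_k(x)=\prod_{j\in\mathcal E_k}(x-\theta_j),\qquad\Lambda_{a,c}(x)=\prod_{c'\in[\mu]\setminus c}\frac{x-\beta_{a,c'}}{\beta_{a,c}-\beta_{a,c'}},$$

$$\Psi_a(x)=\sum_{k=1}^K\sum_{c=1}^\mu\frac{\Pi_k(x)}{\Pi_k(\beta_{a,c})}\,\Lambda_{a,c}(x)\,f_{k,c}(x).\tag{3}$$

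Helper $j$ sends $Y_j=(\Psi_a(\theta_j))_{a\in[\nu]}$. Every lost message has coefficient zero in this expression.

*Recovery.* We have $\deg\Psi_a\le s+(\mu-1)+(\nu-1)=n-1$. The master therefore interpolates each $\Psi_a$ and reads off $\Psi_a(\beta_{a,c})=W_\Sigma(a,c)$.

Since $L=\nu\mu$, the rates are $(n/\nu,n/\mu)$. Convexity gives Theorem 1(a).

### B. Scheme for $s=1$

A *code* over a field $\mathbb F$ is a nonzero finite-dimensional space $V$ with linear maps $G_1,\dots,G_n$ defined on it. For a subspace $U\subseteq V$, put

$$\sigma(U)=\sum_j\dim G_jU .$$

The *slope* of the code is $\alpha=\sigma(V)/\dim V$. The code is *semistable* if $\sigma(U)\ge\alpha\dim U$ for every subspace $U$.

In a semistable code with $\alpha>0$, the maps have no common kernel, so $\alpha\ge1$. We then identify $V$ with its image in $\mathsf X=\bigoplus_jG_jV$.

**Lemma 1.** *Over any field, the slope of a semistable code belongs to $\mathcal S_n$. Over the algebraic closure of $\mathbb F_q$, every rational number in $\mathcal S_n$ is the slope of a semistable code.*

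*Proof.* See Appendix A. ∎

We also use the following known theorem on noncommutative rank.

**Lemma 2** (see [18])**.** *Let $\mathfrak B$ be a linear space of maps between two spaces of equal finite dimension over an infinite field $\mathbb F$. Suppose that for every subspace $U$ of the domain, the span $\mathfrak BU$ of its images has dimension at least $\dim U$. Then $\mathfrak B\otimes\mathbb F^{b\times b}$ contains an invertible map for some $b\ge1$.*

Fix a rational $\alpha>1$ in $\mathcal S_n$ and a semistable code of that slope over $\mathbb F=\overline{\mathbb F}_q$. Put $\ell=\dim V$ and $\ell'=\dim(\mathsf X/V)=(\alpha-1)\ell$. Let $\pi:\mathsf X\to\mathsf X/V$ be the quotient map. Regard $G_jV$ as the $j$th summand of $\mathsf X$, and set $\pi_j=\pi G_j$. Then

$$\textstyle\sum_j\pi_j=0.\tag{4}$$

*Choice of coefficients.* For $U\subseteq V$, let $\widehat U=\bigoplus_jG_jU$. Since $\sigma(V\cap\widehat U)\le\sigma(U)$, semistability gives $\dim(V\cap\widehat U)\le\sigma(U)/\alpha$. Hence

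$$\dim\sum_j\pi_jU=\sigma(U)-\dim(V\cap\widehat U)\ge\Big(1-\frac1\alpha\Big)\sigma(U)\ge(\alpha-1)\dim U.\tag{5}$$

Let $\mathfrak B$ consist of the maps $\sum_j\pi_j\otimes M_j$ with $M_j\in\mathbb F^{\ell\times\ell'}$. They send $V\otimes\mathbb F^{\ell'}$ to $(\mathsf X/V)\otimes\mathbb F^\ell$, and both spaces have dimension $\ell\ell'$.

Given a subspace $U'$ of the domain, let $U$ be the smallest subspace with $U'\subseteq U\otimes\mathbb F^{\ell'}$. Taking the $M_j$ of rank one shows that $\mathfrak BU'=(\sum_j\pi_jU)\otimes\mathbb F^\ell$. By (5), this space has dimension at least $\ell'\dim U\ge\dim U'$.

Lemma 2 now gives $b$ and matrices $M_j\in\mathbb F^{b\ell\times b\ell'}$ such that $\Phi=\sum_j\pi_j\otimes M_j$ is invertible. All these data are defined over a finite extension of $\mathbb F_q$, over which we work from now on.

*Messages.* Take $W_k\in V\otimes\mathbb F^{b\ell'}$, so that $L=b\ell\ell'$, and write $\mathcal E_k=\{i_k\}$. The messages are

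$$X_{k,j}=(G_j\otimes I)W_k,\qquad Y_j=\sum_k\big(I\otimes(M_j-M_{i_k})\big)X_{k,j}.$$

Each lost message again has coefficient zero.

*Recovery.* By (4), we have $\sum_j(\pi\otimes I)Y_j=\Phi W_\Sigma$, from which the master obtains $W_\Sigma$.

Each user sends $\alpha\ell\cdot b\ell'$ symbols, and the helpers send $\alpha\ell\cdot b\ell$ in total. The rates are therefore $(\alpha,\alpha/(\alpha-1))$. The rational points of $\mathcal S_n$ are dense in it, so this proves the first assertion of Theorem 2.

## VI. Converse: Lower Bounds on the Communication Rates

Throughout this section, the inputs are independent and uniform.

### A. An Inequality Linking the Two Hops

Fix a pattern. For a user $k$ and sets $\mathcal D,\mathcal C\subseteq[n]$ with $|\mathcal D|=t+1$, define

$$P_k(\mathcal D)=\sum_{d\in\mathcal D}H(X_{k,\mathcal D\setminus d})-tH(X_{k,\mathcal D}),$$

$$Q(\mathcal C)=\sum_{c\in\mathcal C}H(Y_c\mid Y_{\mathcal C^c},W_\Sigma)-H(Y_{\mathcal C}\mid Y_{\mathcal C^c},W_\Sigma).$$

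The first quantity is nonnegative by Han's inequality, and the second by subadditivity. They measure redundancy in the two hops. We will show that they cannot both be small.

A *shift* is a random pair $(\Delta,\Gamma)$, independent of the inputs, with $\Delta\in\mathbb F_q^L$. Given a shift and a user $k$, put

$$\delta(\mathcal A)=H(W_k+\Delta\mid X_{k,\mathcal A},\Gamma)-H(\Delta\mid\Gamma),$$

$$e(\mathcal J)=H(W_\Sigma+\Delta\mid Y_{\mathcal J},\Gamma)-H(W_\Sigma\mid Y_{\mathcal J}).$$

Both are nonnegative, since adding an independent variable does not decrease entropy.

**Lemma 3.** *For every shift,*

$$P_k(\mathcal D)+Q(\mathcal C)\ge L-\sum_{d\in\mathcal D}\delta(\mathcal D\setminus d)-\sum_{c\in\mathcal C}e(\mathcal C^c\cup c).$$

*Proof.* Let $O=(W_k+\Delta,\Gamma)$. Then $I(W_k;O)=L-H(\Delta\mid\Gamma)$ and $I(W_k;O\mid X_{k,\mathcal A})=\delta(\mathcal A)$. Consequently $I(X_{k,\mathcal A};O)=I(W_k;O)-\delta(\mathcal A)$. Han's inequality, conditioned on $O$, gives

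$$\begin{aligned}P_k(\mathcal D)&\ge\sum_dI(X_{k,\mathcal D\setminus d};O)-tI(X_{k,\mathcal D};O)\\&\ge L-H(\Delta\mid\Gamma)-\sum_d\delta(\mathcal D\setminus d).\end{aligned}\tag{6}$$

For $\mathcal J\supseteq\mathcal C^c$, the chain rule gives

$$H(Y_{\mathcal J}\mid Y_{\mathcal C^c},W_\Sigma+\Delta,\Gamma)=H(Y_{\mathcal J}\mid Y_{\mathcal C^c},W_\Sigma)+e(\mathcal J)-e(\mathcal C^c).$$

Substitute this into the subadditivity bound

$$\sum_cH(Y_c\mid Y_{\mathcal C^c},W_\Sigma+\Delta,\Gamma)\ge H(Y_{\mathcal C}\mid Y_{\mathcal C^c},W_\Sigma+\Delta,\Gamma).$$

The master can decode, so $e([n])=H(\Delta\mid\Gamma)$. Using also $e(\mathcal C^c)\ge0$, we obtain

$$Q(\mathcal C)\ge H(\Delta\mid\Gamma)-\sum_ce(\mathcal C^c\cup c).\tag{7}$$

Adding (6) and (7) proves the lemma. ∎

Now draw the pattern from any distribution, and let $R_Y'$ be the resulting mean second-hop rate. Let $\bar P_t$ be the average of $P_k(\mathcal D)$ over users and $(t+1)$-sets. Let $\bar Q_r$ be the average of $Q(\mathcal C)$ over patterns and $(r+1)$-sets.

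**Lemma 4.** *Suppose that $\bar P_t+\bar Q_{m-t}\ge(1-\varepsilon)L$ for all $t\in[m-1]$. Suppose also that the average of $H(W_\Sigma\mid Y_{\mathcal J})$ over patterns and $s$-sets $\mathcal J$ is at least $(1-\varepsilon)L$. Then $(R_X,R_Y'+n\varepsilon)\in\mathcal P_m$.*

*Proof.* Let $g_t$ be the average of $H(X_{k,\mathcal A})$ over users and $t$-sets. Let $u_r$ be the average, over patterns and $r$-sets $\mathcal B$, of

$$u(\mathcal B)=\sum_{j\in\mathcal B}H(Y_j)-H(Y_{\mathcal B}\mid Y_{\mathcal B^c},W_\Sigma).$$

For $|\mathcal C|=r+1$, the chain rule gives $\sum_cu(\mathcal C\setminus c)-ru(\mathcal C)=Q(\mathcal C)$. Thus $\bar Q_r=(r+1)u_r-ru_{r+1}$, and likewise $\bar P_t=(t+1)g_t-tg_{t+1}$. Telescoping gives

$$g_1=\frac{g_m}m+\sum_{t=1}^{m-1}\frac{\bar P_t}{t(t+1)},\qquad u_1=\frac{u_m}m+\sum_{r=1}^{m-1}\frac{\bar Q_r}{r(r+1)}.$$

Any $m$ messages of a user determine its input, so $g_m=L$. Also,

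$$u(\mathcal B)\ge I(Y_{\mathcal B};W_\Sigma\mid Y_{\mathcal B^c})=H(W_\Sigma\mid Y_{\mathcal B^c}),$$

so $u_m\ge(1-\varepsilon)L$.

Put $x_t=\min\{\bar P_t/L,1\}\in[0,1]$. Then $\bar Q_{m-t}/L\ge1-x_t-\varepsilon$. Since $R_X\ge ng_1/L$ and $R_Y'\ge nu_1/L$, we get

$$\frac{R_X}n\ge\frac1m+\sum_{t=1}^{m-1}\frac{x_t}{t(t+1)},\qquad\frac{R_Y'}n+\varepsilon\ge\frac1m+\sum_{t=1}^{m-1}\frac{1-x_t}{(m-t)(m-t+1)}.\tag{8}$$

Both right-hand sides are at least $1/m$.

Combine the two bounds with the weights in (2). The coefficient of $x_t$ is nonnegative for $t\le\nu$ and nonpositive for $t\ge\nu$. The combination is therefore smallest when $x_t=0$ for $t<\nu$ and $x_t=1$ for $t\ge\nu$. At that point the right-hand sides of (8) are $1/\nu$ and $1/(m+1-\nu)$, and their weighted sum is $m+1$. This proves (2). ∎

### B. Common Linear Codes, $s\ge2$

Let $K\ge\binom ns$, and fix a pattern in which every $s$-set occurs. For $t\in[m-1]$, put $r=m-t$ and choose disjoint sets $\mathcal D,\mathcal C$ of sizes $t+1$ and $r+1$. This requires $m+2\le n$, and it is where we use $s\ge2$.

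Write $N_{\mathcal A}=\bigcap_{j\in\mathcal A}\ker G_j$ and $N=\sum_{d\in\mathcal D}N_{\mathcal D\setminus d}$. Take $\Delta$ uniform on $N$ and $\Gamma$ constant. Given $X_{k,\mathcal D\setminus d}$, the input $W_k$ lies in a coset of $N_{\mathcal D\setminus d}\subseteq N$. Hence $\delta(\mathcal D\setminus d)=0$.

Fix $c\in\mathcal C$. For each $d\in\mathcal D$, some user reaches exactly the $m$ helpers in

$$(\mathcal D\setminus d)\cup(\mathcal C\setminus c).\tag{9}$$

Adding a vector of $N_{\mathcal D\setminus d}$ to this user's input changes nothing received outside $\mathcal C\setminus c$. The conditional law of $W_\Sigma$ given $Y_{\mathcal C^c\cup c}$ is thus invariant under translation by each $N_{\mathcal D\setminus d}$, and hence by $N$. It follows that $e(\mathcal C^c\cup c)=0$.

Lemma 3 gives $P_k(\mathcal D)+Q(\mathcal C)\ge L$. Averaging over $k$ and over disjoint pairs $(\mathcal D,\mathcal C)$ gives $\bar P_t+\bar Q_r\ge L$.

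Finally, for each $s$-set $\mathcal J$, some user reaches no helper in $\mathcal J$. Therefore $H(W_\Sigma\mid Y_{\mathcal J})=L$. Lemma 4 with $\varepsilon=0$ proves Theorem 1(b).

### C. Arbitrary Codes, $s\ge2$

The subspace $N$ is no longer available. We replace its uniform distribution by a sum of many independent samples from the fibers of an encoder. The following is a conditional form of a known fact [14], [15].

**Lemma 5.** *Let $(\Xi_i,\Gamma_i)$ be independent pairs with $\Xi_i\in\mathbb F_q^L$. Then*

$$F(\mathcal K)=H\Big(\sum_{i\in\mathcal K}\Xi_i\ \Big|\ \Gamma_{\mathcal K}\Big)$$

*is nondecreasing and submodular, with $F(\emptyset)=0$ and $F\le L$.*

*Proof.* For $i\notin\mathcal K$, the increment $F(\mathcal K\cup i)-F(\mathcal K)$ equals

$$I\Big(\Xi_i;\ \Xi_i+\sum_{l\in\mathcal K}\Xi_l,\ \Gamma_{\mathcal K}\ \Big|\ \Gamma_i\Big).$$

This is nonnegative. By data processing, it cannot increase when $\mathcal K$ is enlarged. ∎

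Draw the pattern uniformly. Put $\rho=\binom ns^{-1}$ and $\tau=\lfloor\sqrt{\rho K}\rfloor$. Choose $\mathcal D$ and $\mathcal C$ as in Section VI-B, and fix a user $k$.

For each $d\in\mathcal D$, take $\tau$ fresh independent copies of the pair $(W_k,X_{k,\mathcal D\setminus d})$. Let $\Delta$ be the sum of all their first components, and let $\Gamma$ list all their second components.

*Bound on $\delta$.* The quantity $\delta(\mathcal D\setminus d)$ is the increment caused by one more copy of type $d$. By Lemma 5, removing the copies of other types can only increase it. The successive increments of $\tau+1$ copies of one type are nonincreasing and sum to at most $L$. Thus

$$\delta(\mathcal D\setminus d)\le\frac L{\tau+1}.\tag{10}$$

*Bound on $e$.* Fix $c\in\mathcal C$ and put $\mathcal J=\mathcal C^c\cup c$. For a fresh copy $(W',X')$ of type $d$, define

$$\eta_{k,d}=H(W_\Sigma+W'\mid Y_{\mathcal J},X')-H(W_\Sigma\mid Y_{\mathcal J})=I(W';W_\Sigma+W',Y_{\mathcal J}\mid X').$$

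Apply Lemma 5 to the pair $(W_\Sigma,Y_{\mathcal J})$ together with all the copies. It gives

$$e(\mathcal J)\le\tau\sum_d\eta_{k,d}.\tag{11}$$

Now fix $d$. Let $\mathcal K$ be the set of users that reach exactly the helpers in (9). Let $F$ be the function of Lemma 5 for the pairs $(W_i,X_{i,\mathcal D\setminus d})$, $i\in[K]$.

The messages $Y_{\mathcal J}$ are determined by $X_{\mathcal K,\mathcal D\setminus d}$ and the inputs of the users outside $\mathcal K$. Data processing, followed by Lemma 5, gives

$$\eta_{k,d}\le I\Big(W';\ W'+\sum_{i\in\mathcal K}W_i,\ X_{\mathcal K,\mathcal D\setminus d}\ \Big|\ X'\Big)\le F(\mathcal K\cup k)-F(\mathcal K\setminus k).$$

Call the last expression $\iota_k$. It depends only on $\mathcal K\setminus k$, so it is independent of the event $k\in\mathcal K$, which has probability $\rho$. Submodularity gives $\sum_{k\in\mathcal K}\iota_k\le F(\mathcal K)\le L$. Therefore

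$$\frac1K\sum_k\mathbb E\,\eta_{k,d}\le\frac1{\rho K}\,\mathbb E\sum_{k\in\mathcal K}\iota_k\le\frac L{\rho K}.\tag{12}$$

*Combining the bounds.* Average Lemma 3 over users, patterns and disjoint pairs. By (10)–(12),

$$\frac{\bar P_t+\bar Q_r}L\ge1-\frac{t+1}{\tau+1}-\frac{(t+1)(r+1)\tau}{\rho K}\ge1-\frac{n^2}{\sqrt{\rho K}}.$$

A given $s$-set is absent from the pattern with probability $(1-\rho)^K\le1/(1+\rho K)\le1/\sqrt{\rho K}$. When it is present, the corresponding entropy $H(W_\Sigma\mid Y_{\mathcal J})$ equals $L$. Lemma 4 with $\varepsilon=n^2/\sqrt{\rho K}$ proves Theorem 1(c).

### D. Common Linear Codes, $s=1$

We need a discrete Brascamp–Lieb inequality [19], [20].

**Lemma 6.** *For a semistable code of slope $\alpha$ over $\mathbb F_q$ and any random vector $\Xi\in V$,*

$$\sum_jH(G_j\Xi)\ge\alpha H(\Xi).$$

*Proof.* See Appendix B. ∎

By the chain rule, the same inequality holds for a tuple $\Xi$ of vectors, with $G_j$ applied to each entry. It also holds conditionally on any variable $Y$. When $\Xi$ is uniform, the unconditional inequality is an equality. Subtracting gives

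$$\sum_jI(Y;G_j\Xi)\le\alpha I(Y;\Xi)\qquad\text{for uniform }\Xi.\tag{13}$$

*Decomposing the code.* Consider the users' code on $V=\mathbb F_q^L$. We build a filtration $0=V_0\subset V_1\subset\dots\subset V_J=V$ in the manner of Harder and Narasimhan. Choose $V_i\supsetneq V_{i-1}$ to minimize

$$\alpha_i=\frac{\sigma(V_i)-\sigma(V_{i-1})}{d_i},\qquad d_i=\dim V_i-\dim V_{i-1}.$$

By minimality, $\alpha_1\le\dots\le\alpha_J$, and the induced maps

$$\bar G_j:V_i/V_{i-1}\to G_jV_i/G_jV_{i-1}$$

form a semistable code of slope $\alpha_i$. Lemma 1 gives $\alpha_i\in\mathcal S_n$. The encoder is injective, so $\alpha_1\ge1$. Moreover,

$$LR_X\ge\sigma(V)=\sum_id_i\alpha_i.\tag{14}$$

*Decomposing the helpers' messages.* Take a pattern with $\mathcal E_k=\{k\}$ for $k\in[n]$, and set all other inputs to zero. Write $Y=Y_{[n]}$, and define

$$\Omega_i=(W_k\bmod V_i)_{k\in[n]},\qquad y_i=\sum_jH(Y_j\mid\Omega_i),\qquad z_i=H(Y\mid\Omega_i,W_\Sigma).$$

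Then $y_0=z_0=0$ and $y_J\le LR_Y$. Given $\Omega_i$, the sum is uniform on a coset of $V_i$, and it is a function of $Y$. Hence

$$y_i\ge H(Y\mid\Omega_i)=\dim V_i+z_i.\tag{15}$$

Helper $j$ does not hear User $j$, so $Y_j$ and $W_\Sigma$ are independent given any $\Omega_i$. Since $\Omega_{i-1}$ determines $\Omega_i$, it follows that

$$y_i-y_{i-1}=\sum_jI(Y_j;\Omega_{i-1}\mid\Omega_i,W_\Sigma),\qquad z_i-z_{i-1}=I(Y;\Omega_{i-1}\mid\Omega_i,W_\Sigma).$$

Fix values of $\Omega_i$ and $W_\Sigma$. Up to constants, the inputs are then $\Xi_1,\dots,\Xi_{n-1}$ and $-\sum_{k<n}\Xi_k$, where $\Xi=(\Xi_k)_{k<n}$ is uniform on $V_i^{n-1}$. The variable $\Omega_{i-1}$ is equivalent to $\bar\Xi=\Xi\bmod V_{i-1}$, taken entrywise.

Because all users have the same linear code, $Y_j$ is a function of $G_j\Xi$. The conditional law of $G_j\Xi$ given $\bar\Xi$ depends only on $\bar G_j\bar\Xi$. Thus

$$I(Y_j;\bar\Xi)=I(Y_j;\bar G_j\bar\Xi)\le I(Y;\bar G_j\bar\Xi).$$

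Sum over $j$, apply (13), and average over the fixed values. The result is

$$y_i-y_{i-1}\le\alpha_i(z_i-z_{i-1}).\tag{16}$$

*Combining the layers.* Put $b_i=(1-1/\alpha_i)(y_i-y_{i-1})$. By (15) and (16),

$$\sum_{l\le i}b_l\ge\sum_{l\le i}d_l\qquad\text{for every }i.$$

In particular $b_1>0$, so $\alpha_1>1$. The weights $\alpha_i/(\alpha_i-1)$ are positive and nonincreasing. Summation by parts therefore gives

$$LR_Y\ge y_J=\sum_i\frac{\alpha_i}{\alpha_i-1}\,b_i\ge\sum_i\frac{\alpha_i}{\alpha_i-1}\,d_i.\tag{17}$$

Since $\sum_id_i=L$, the bounds (14) and (17) show that $(R_X,R_Y)$ dominates a convex combination of the points $(\alpha_i,\alpha_i/(\alpha_i-1))$. This completes the proof of Theorem 2.

## VII. Discussion: Security Against Colluding Helpers

Let $s\ge2$ and $1\le T<m$. Allow each user private randomness, and give Helper $j$ a key $Z_j$. The keys may be correlated with each other, but are independent of the inputs and of the users' randomness. As in [11], we take the message lengths to be independent of the pattern. Unlike there, the helpers do not communicate.

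For every pattern and every set $\mathcal T$ of $T$ helpers, we require

$$I(W_{[K]};X_{[K],\mathcal T},Z_{\mathcal T})=0,\qquad I(W_{[K]};Y_{[n]},X_{[K],\mathcal T},Z_{\mathcal T}\mid W_\Sigma)=0.$$

**Corollary 1.** *The closure of the set of rate pairs that are securely achievable for every $K$ is $\mathcal P_{m-T}$.*

*Proof.* For achievability, take $\nu+\mu=m-T+1$ in Section V-A. Add to each $f_{k,c}$ the product of $\prod_a(x-\beta_{a,c})$ and an independent uniform polynomial of degree less than $T$. Any $T$ evaluations at the points $\theta_j$ are now uniform and independent of the inputs, which gives the first condition. We still have $\deg\Psi_a\le n-1$.

Following the key design of [8], we mask the helpers' messages by a uniform element of the kernel of the decoder. For each $a$, choose independently a uniform polynomial of degree less than $n$ that vanishes at all $\beta_{a,c}$, $c\in[\mu]$. The key $Z_j$ lists the values of these polynomials at $\theta_j$, and Helper $j$ adds it to its message.

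Given all inputs and all user randomness, $Y_{[n]}$ is then uniform on a set determined by $W_\Sigma$. Also, $Z_{\mathcal T}$ is a function of $Y_{\mathcal T}$ and $X_{[K],\mathcal T}$. The second mutual information therefore equals $I(W_{[K]};X_{[K],\mathcal T}\mid W_\Sigma)=0$.

For the converse, fix $\mathcal T$, a possible value of the keys, and a possible value of each $X_{k,\mathcal T}$. By the first condition, every input is compatible with that value. Choose each user's randomness, as a function of its input, so as to produce it.

For patterns avoiding $\mathcal T$, the messages $Y_{\mathcal T}$ are now constant. The other $n-T$ helpers form a deterministic scheme with $s$ stragglers. Apply Theorem 1(c) to it, average over $\mathcal T$, and let $K\to\infty$. ∎

## VIII. Conclusion

We determined the optimal trade-off of hierarchical coded gradient aggregation with a common linear code, for all $n$ and $s$ and all $K\ge\binom ns$. For $s\ge2$, the same region is asymptotically optimal among all codes.

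Two questions remain open. The first is the exact trade-off for $K<\binom ns$, where our schemes still apply but need not be optimal. The second is whether nonlinear or user-dependent codes help when $s=1$. The argument of Section VI-D allows arbitrary processing at the helpers, but it uses the common linear code.

## Appendix A: Proof of Lemma 1

We first describe two operations on a semistable code of slope $\alpha$. They are versions of the reflections used in [4].

*1) Slope $n-\alpha$.* Consider $V^*$ with the restriction maps to the dual spaces of the kernels $N_j=\ker G_j$. For $U\subseteq V^*$ with annihilator $U^\perp\subseteq V$, the $j$th image has dimension

$$\dim N_j-\dim U^\perp+\dim G_jU^\perp.$$

The sum of these dimensions is at least $(n-\alpha)(\dim V-\dim U^\perp)=(n-\alpha)\dim U$. Equality holds for $U=V^*$. The new code is thus semistable of slope $n-\alpha$.

*2) Slope $\alpha/(\alpha-1)$, for $\alpha>1$.* Consider the annihilator $V^\perp\subseteq\mathsf X^*$ with its $n$ coordinate projections. Let $U\subseteq V^\perp$ have projections $U_j$, and put $w=\sum_j\dim U_j$.

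Let $V'\subseteq V$ be the subspace annihilated by $\bigoplus_jU_j$. Then $\sigma(V')\le\alpha\dim V-w$, so semistability gives $\dim V'\le\dim V-w/\alpha$. On the other hand, $U$ vanishes on $V$, so $\dim V'\ge\dim V-(w-\dim U)$. Hence

$$w\ge\frac\alpha{\alpha-1}\dim U.$$

For $U=V^\perp$, the right-hand side equals $\dim\mathsf X$, so equality holds. The new code is semistable of slope $\alpha/(\alpha-1)$.

*Excluded slopes.* All slopes lie in $[0,n]$, and no semistable slope lies in $(0,1)$. None lies in $(1,n/(n-1))$, because the second operation would produce a slope above $n$. With the first operation, this proves the first assertion for $n\le3$.

For $n\ge4$, the map $\omega(\alpha)=1+1/(n-1-\alpha)$ is increasing on $(-\infty,n-1)$ and has fixed points $\alpha_\pm$. Since $a_0<a_1<a_2$ and $a_1<\alpha_-$, the sequence $a_i$ increases to $\alpha_-$.

Applying the second operation and then the first acts on slopes as $\omega^{-1}$. A semistable slope in $(a_i,a_{i+1})$ with $i\ge2$ would therefore give one in $(a_{i-2},a_{i-1})$. By induction, all these gaps are empty. The first operation excludes their mirror images above $\alpha_+$.

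*Attained slopes.* On a one-dimensional space, zero maps give slope $0$, and a single nonzero map gives slope $1$. The two operations generate all of $\mathcal S_2$ and $\mathcal S_3$, and all $a_i$ and $n-a_i$ for $n\ge4$.

It remains to treat rational $\alpha\in[\alpha_-,\alpha_+]$, for which $\alpha(1-\alpha/n)\ge1$. We use a dimension count of the kind in [17]. Write $\alpha=nd/\ell$ with integers $0<d<\ell$, and consider $n$-tuples of $d\times\ell$ matrices over $\overline{\mathbb F}_q$.

Fix $0<c<\ell$ and integers $0\le c_j\le\min\{c,d\}$ with $\sum_jc_j<\alpha c$. Consider the pairs consisting of a tuple and a $c$-dimensional subspace $U$ with $\dim G_jU\le c_j$ for all $j$. They form a variety of dimension

$$n\ell d+c(\ell-c)-\sum_j(c-c_j)(d-c_j).$$

The function $(c-x)(d-x)$ is convex and strictly decreasing on $[0,\min\{c,d\}]$. The mean of the $c_j$ is less than $cd/\ell$. Therefore

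$$\sum_j(c-c_j)(d-c_j)>n\Big(c-\frac{cd}\ell\Big)\Big(d-\frac{cd}\ell\Big)=c(\ell-c)\,\alpha\Big(1-\frac\alpha n\Big)\ge c(\ell-c).$$

Each of these finitely many varieties has dimension less than $n\ell d$. A generic tuple avoids their projections and consists of surjective maps. It is semistable of slope $\alpha$. ∎

## Appendix B: Proof of Lemma 6

We follow the induction of [19], [20]. Call weights $w_1,\dots,w_n\ge0$ *admissible* if

$$\dim U\le\sum_jw_j\dim G_jU\qquad\text{for every subspace }U.$$

We show, by induction on $\dim V$, that admissible weights satisfy $H(\Xi)\le\sum_jw_jH(G_j\Xi)$. The lemma follows by taking $w_j=1/\alpha$, the case $\alpha=0$ being trivial.

The admissible weights form a polyhedron in the nonnegative orthant, and entropies are nonnegative. It therefore suffices to treat a vertex.

Suppose first that the constraint of some proper nonzero subspace $U$ is tight. The weights are then admissible both for the restrictions to $U$ and for the induced maps on $V/U$. By induction,

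$$\begin{aligned}H(\Xi)&=H(\Xi\bmod U)+H(\Xi\mid\Xi\bmod U)\\&\le\sum_jw_j\big[H(G_j\Xi\bmod G_jU)+H(G_j\Xi\mid\Xi\bmod U)\big]\\&\le\sum_jw_jH(G_j\Xi).\end{aligned}$$

The last step holds because $G_j\Xi\bmod G_jU$ is a function of $\Xi\bmod U$.

Otherwise, only the constraint of $V$ and the constraints $w_j\ge0$ can define the vertex. At most one weight $w_j$ is then nonzero. Admissibility forces $G_j$ to be injective and $w_j\ge1$, and the inequality follows. ∎

## References

[1] S. Prakash, A. Reisizadeh, R. Pedarsani, and A. S. Avestimehr, "Hierarchical coded gradient aggregation for learning at the edge," in *Proc. IEEE ISIT*, 2020.

[2] B. Sasidharan and A. Thomas, "Coded gradient aggregation: A tradeoff between communication costs at edge nodes and at helper nodes," *IEEE J. Sel. Areas Commun.*, 2022; arXiv:2105.02919.

[3] M. N. Krishnan, A. Thomas, and B. Sasidharan, "Hierarchical coded gradient aggregation based on layered MDS codes," in *Proc. IEEE ISIT*, 2023; arXiv:2311.14116.

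[4] S. A. Kruglyak, V. I. Rabanovich, and Yu. S. Samoilenko, "On sums of projections," *Funct. Anal. Appl.*, vol. 36, 2002.

[5] R. Tandon, Q. Lei, A. G. Dimakis, and N. Karampatziakis, "Gradient coding: Avoiding stragglers in distributed learning," in *Proc. ICML*, 2017.

[6] M. Ye and E. Abbe, "Communication-computation efficient gradient coding," in *Proc. ICML*, 2018.

[7] T. Jahani-Nezhad and M. A. Maddah-Ali, "Optimal communication-computation trade-off in heterogeneous gradient coding," arXiv:2103.01589, 2021.

[8] X. Zhang, Z. Li, K. Wan, H. Sun, M. Ji, and G. Caire, "Fundamental limits of hierarchical secure aggregation with cyclic user association," arXiv:2503.04564, 2025.

[9] R. Freij-Hollanti, O. W. Gnilke, C. Hollanti, and D. A. Karpuk, "Private information retrieval from coded databases with colluding servers," *SIAM J. Appl. Algebra Geom.*, vol. 1, 2017.

[10] Z. Jia and S. A. Jafar, "X-secure T-private information retrieval from MDS coded storage with Byzantine and unresponsive servers," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

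[11] Q. Lu, J. Cheng, W. Kang, and N. Liu, "Capacity of hierarchical secure coded gradient aggregation with straggling communication links," arXiv:2412.11496, 2024.

[12] K. Liang, S. Li, M. Ding, and Y. Wu, "Multi-server secure aggregation with unreliable communication links," arXiv:2304.07573, 2023.

[13] T. S. Han, "Nonnegative entropy measures of multivariate symmetric correlations," *Inform. Control*, vol. 36, 1978.

[14] V. A. Kaimanovich and A. M. Vershik, "Random walks on discrete groups: Boundary and entropy," *Ann. Probab.*, vol. 11, 1983.

[15] M. Madiman, "On the entropy of sums," in *Proc. IEEE ITW*, 2008.

[16] A. D. King, "Moduli of representations of finite dimensional algebras," *Quart. J. Math.*, vol. 45, 1994.

[17] A. Schofield, "General representations of quivers," *Proc. London Math. Soc.*, vol. 65, 1992.

[18] G. Ivanyos, Y. Qiao, and K. V. Subrahmanyam, "Constructive non-commutative rank computation is in deterministic polynomial time," *Comput. Complexity*, vol. 27, 2018; arXiv:1512.03531.

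[19] J. Bennett, A. Carbery, M. Christ, and T. Tao, "Finite bounds for Hölder–Brascamp–Lieb multilinear inequalities," *Math. Res. Lett.*, vol. 17, 2010.

[20] M. Christ, J. Demmel, N. Knight, T. Scanlon, and K. Yelick, "Communication lower bounds and optimal algorithms for programs that reference arrays, Part 1," arXiv:1308.0068, 2013.
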